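\documentclass[a4paper,oneside,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\clos}{\operatorname{clos}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Hyperinvariant subspaces for Toeplitz operators]{Hyperinvariant subspaces for Toeplitz operators whose symbols take values on a smooth curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Toeplitz operator on $H^2$ with a nonconstant continuous symbol is shown to have a nontrivial hyperinvariant subspace whenever a nonempty relatively open part of the range of the symbol lies on a $C^2$ arc or on a convex curve. No condition is imposed on the modulus of continuity. In particular, the result holds for all nonconstant continuous unimodular symbols. A version for bounded measurable symbols is also obtained. It is shown that the operators in question include contractions of class $C_{00}$ whose spectrum is an arc and whose resolvent grows arbitrarily fast near every point of this arc. The proofs combine Wiener--Hopf factorization with the functional calculus on the numerical range.
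\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal H$ be a complex Hilbert space, and let $T$ belong to the algebra $\mathcal L(\mathcal H)$ of bounded operators on $\mathcal H$. A closed subspace is \emph{invariant} for $T$ if $T$ maps it into itself, and \emph{hyperinvariant} if every operator commuting with $T$ does so. It is \emph{nontrivial} if it differs from $\{0\}$ and $\mathcal H$. A contraction $T$ is \emph{of class} $C_{00}$ if both $T^n$ and $T^{\ast n}$ tend to $0$ strongly.

Operators without nontrivial hyperinvariant subspaces \cite{oa}, and even without nontrivial invariant subspaces \cite{an,bad}, have been constructed in recent preprints. It is therefore natural to ask which of the classical families of operators do have such subspaces. Three kinds of sufficient conditions are well known. The first is an intertwining relation $XT=UX$ with a unitary operator $U$ and $X\neq 0$, together with some additional assumption; see \cite{sznagy}, \cite{est}, \cite{gam19}, \cite{ker}. No such relation exists for a contraction of class $C_{00}$. The second is a large spectrum: a contraction whose spectrum contains the unit circle $\mathbb T$ has a nontrivial invariant subspace \cite{bcp}. The third is a bound on the growth of the resolvent on both sides of an arc of the spectrum \cite{lm}.

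For $\varphi\in L^\infty(\mathbb T)$ the \emph{Toeplitz operator} $T_\varphi$ acts on the Hardy space $H^2$ by the formula $T_\varphi f=P_+(\varphi f)$. It is a long-standing question whether every Toeplitz operator has a nontrivial invariant subspace, and the question is open even for continuous $\varphi$. If a continuous $\varphi$ winds around some point, then $T_\varphi$ or $T_\varphi^\ast$ has an eigenvalue. So the difficult case is the one in which all winding numbers vanish, for example, when $\varphi$ runs back and forth along an arc.

The work closest to ours is due to Peller \cite{pel83}; see also \cite{pel86}, and \cite{pel93} for piecewise continuous symbols. He proved that $T_\varphi$ has a nontrivial hyperinvariant subspace if $\varphi$ is nonconstant, the part of $\varphi(\mathbb T)$ in some open disc is a nonempty subset of a Lipschitz arc, and the modulus of continuity of $\varphi$ satisfies
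\begin{equation}\label{E:peller}
\int_0\frac{\omega_\varphi(t)}{t\log(1/t)}\,\dd t<\infty.
\end{equation}
Condition \eqref{E:peller} provides the resolvent estimate needed to apply \cite{lm}. For similarity results on Toeplitz operators with unimodular symbols, under additional assumptions, see \cite{cla}, \cite{pel86}, \cite{gam11}.

\subsection{Main results}

By a $C^2$ \emph{arc} we mean the image of $[0,1]$ under an injective $C^2$ mapping with nonvanishing derivative. A \emph{convex curve} is the boundary of a bounded convex domain. The main result, Theorem~\ref{T:cont}, says that for such curves no regularity of the symbol beyond continuity is needed.

\smallskip
\emph{Suppose that $\varphi\in C(\mathbb T)$ is nonconstant and that, for some open set $O\subset\mathbb C$, the set $\varphi(\mathbb T)\cap O$ is nonempty and lies on a $C^2$ arc or on a convex curve. Then $T_\varphi$ has a nontrivial hyperinvariant subspace.}
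\smallskip

In particular, this holds for every nonconstant continuous unimodular $\varphi$ (Corollary~\ref{C:cont}). To our knowledge, even the existence of an invariant subspace was not known in this case. Theorem~\ref{T:bdd} is a version for bounded measurable symbols. It implies, for instance, that $T_\varphi$ has a nontrivial hyperinvariant subspace if $\|\varphi\|_\infty=1$ and on some arc $\varphi=e^{i\vartheta}$, where $\vartheta$ is real, continuous and not monotone. Nothing else is assumed about $\varphi$ outside this arc (Corollary~\ref{C:bdd}).

None of the three criteria above applies to these operators in general. For a generic real continuous $\vartheta$ with small oscillation, $T_{e^{i\vartheta}}$ is of class $C_{00}$, its spectrum is a short arc, and its resolvent exceeds any prescribed rate of growth near each point of this arc (Proposition~\ref{P:ex}).

We do not settle the invariant subspace problem for all Toeplitz operators. Nor do our results contain Peller's theorem, which allows Lipschitz arcs.

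The idea of the proof is as follows. Suppose that $\varphi$ takes values in the closure of a convex domain $G$ and maps an arc $\Omega$ into a short arc $\gamma\subset\partial G$. Factoring the symbol on $\Omega$ and cutting off smoothly, we obtain an identity $(T_\varphi-\mu)F(\mu)=k(\mu)$. The function $F$ may grow arbitrarily fast as $\mu$ approaches $\gamma$ from inside, but $k$ becomes bounded in $G$ after multiplication by a scalar function. Hence one can substitute $T_\varphi$ for $\mu$ in this product. The resulting vector has local spectrum in the convex hull of $\gamma$. If all vectors obtained in this way vanish, then $\varphi$ is monotone on $\Omega$.

The vector just described is modeled on the wave operators of trace class scattering theory \cite{pea}; for self-adjoint Toeplitz operators see \cite{soya}. The function with positive real part in Lemma~\ref{L:herg} is familiar from the spectral theory of self-adjoint Toeplitz operators \cite{ros}. As in \cite{gam19}, nontriviality is proved by showing that two solutions of the same equation, obtained in different ways, cannot coincide.

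\subsection{Notations and auxiliary results}

We write $\mathbb D$ for the open unit disc, $m$ for the normalized Lebesgue measure on $\mathbb T$, $\chi(\zeta)=\zeta$, $\mathbf 1=\chi^0$, and $1_A$ for the indicator of $A$. The projections $P_+$ and $P_-=I-P_+$ retain the nonnegative and the negative Fourier coefficients, respectively, and $H^p_-=P_-L^p$. For $K\subset\mathbb C$, $\clos K$ is the closure, $\conv K$ is the convex hull, and $\overline K$ is the complex conjugate set. The principal branch of the logarithm is denoted by $\Log$. The action of a distribution $J$ on $\eta\in C^\infty(\mathbb T)$ is denoted by $\langle J,\eta\rangle$; it extends $\int J\eta\,\dd m$.

Arcs of $\mathbb T$ and of convex curves are nondegenerate, differ from the whole curve, and are ordered counterclockwise. Suppose that $\varphi$ maps an open arc $\Omega\subset\mathbb T$ (a.e.) into an arc of a convex curve. We call $\varphi$ \emph{nondecreasing} (\emph{nonincreasing}) on $\Omega$ if it preserves (reverses) the order, in the wide sense, on a subset of $\Omega$ of full measure.

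We use the following facts; see \cite[Ch.~2]{bs}. First, $T_\varphi^\ast=T_{\overline\varphi}$, and the numerical range of $T_\varphi$ lies in the convex hull of the essential range of $\varphi$. If $\varphi$ is continuous, then $\varphi(\mathbb T)\subset\sigma(T_\varphi)$. If, in addition, $\lambda\notin\varphi(\mathbb T)$ and $1<p<\infty$, then $T_\varphi-\lambda$ is Fredholm on $H^p$, its index is minus the winding number of $\varphi$ about $\lambda$, and it is invertible when this number is zero. If $\varphi$ is a step function, then $\sigma(T_\varphi)$ contains the segment joining the one-sided limits of $\varphi$ at each jump.

For $T\in\mathcal L(\mathcal H)$ and a compact set $K\subset\mathbb C$, let $\mathcal H_T(K)$ be the linear manifold of all $x\in\mathcal H$ for which there exists an analytic function $\xi\colon\mathbb C\setminus K\to\mathcal H$ with $(T-\mu)\xi(\mu)=x$. The next lemma is well known (see \cite{ln}).

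\begin{lemma}\label{L:loc}
Suppose that $K_1$ and $K_2$ are disjoint compact sets, $\mathcal H_T(K_1)\neq\{0\}$, and $\mathcal H_{T^\ast}(\overline{K_2})\neq\{0\}$. Then $\clos\mathcal H_T(K_1)$ is a nontrivial hyperinvariant subspace of $T$.
\end{lemma}

\begin{proof}
Hyperinvariance is clear. Let $(T-\mu)\xi(\mu)=x$ for $\mu\notin K_1$, and let $(T^\ast-\overline\mu)\upsilon(\overline\mu)=y$ for $\mu\notin K_2$. The functions $(\xi(\mu),y)$ and $(x,\upsilon(\overline\mu))$ agree off $K_1\cup K_2$. They define an entire function which vanishes at infinity, and hence identically. Thus $(x,y)=-\lim_{\mu\to\infty}\mu(\xi(\mu),y)=0$.
\end{proof}

The paper is organized as follows. Sec.~2 contains preliminaries on Cauchy integrals and on functional calculus. In Sec.~3 we construct vectors with small local spectrum for symbols with values in a convex set. In Sec.~4 the convexity assumption is made local, and the main result is proved. The example is given in Sec.~5.

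\section{Preliminaries: Cauchy integrals and convex domains}

\subsection{Exponentials of Cauchy integrals}

For $L\in L^1(\mathbb T)$ put
$$Z_L(z)=\exp\Bigl(-\int_{\mathbb T}\frac{L(\zeta)}{1-\overline\zeta z}\,\dd m(\zeta)\Bigr),\qquad |z|\neq1 .$$
Denote the restrictions of $Z_L$ to $|z|<1$ and $|z|>1$ by
$$Z_L^+=\sum_{n\geq0}a_n^+(L)z^n\quad\text{and}\quad Z_L^-=\sum_{n\leq0}a_n^-(L)z^n .$$
Then $a_0^-(L)=1$. If $L\in L^\infty$, then $Z_L^+=e^{-P_+L}$ and $Z_L^-=e^{P_-L}$, so that
\begin{equation}\label{E:wh}
e^LZ_L^+=Z_L^-\quad\text{a.e. on }\mathbb T.
\end{equation}

\begin{lemma}\label{L:coef}
For every $A>0$ there exist $C$ and $N$ with the following property. If $L\in L^\infty$, $\re L\leq A$ and $|\im L|\leq A$, then for all $n$
$$|a_n^\pm(L)|\leq C(1+|n|)^N\Bigl(\int_{\mathbb T}e^{-\re L/2}\,\dd m\Bigr)^2 .$$
\end{lemma}

\begin{proof}
Write $L=u+iv$ with real $u$, $v$, and set $M=\int e^{-u/2}\dd m$. Then $M\geq e^{-A/2}$. We have
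$$\re\frac1{1-\overline\zeta z}=\frac12\Bigl(1+\frac{1-|z|^2}{|\zeta-z|^2}\Bigr).$$
By Jensen's inequality, $|Z_u(z)|\leq 2M^2/(1-|z|)$ for $|z|<1$. For $|z|>1$ the last fraction in the display is minus a Poisson kernel, so $|Z_u(z)|\leq e^{A/2}M\leq e^AM^2$. The integral $\int|1-\overline\zeta z|^{-1}\dd m(\zeta)$ grows logarithmically as $|z|\to1$. Hence $|Z_{iv}(z)|\leq C\,|1-|z||^{-N}$ for $|z|<2$. It remains to apply Cauchy's estimates to $Z_L=Z_uZ_{iv}$ on the circles $|z|=1\mp(2+|n|)^{-1}$ and to enlarge $C$ and $N$.
\end{proof}

Thus, for $L\in L^\infty$, the series $Z_L^\pm$ define distributions on $\mathbb T$. Put
$$J_L=Z_L^+-Z_L^- .$$
Lemma~\ref{L:coef} has two consequences. If $L_\mu$ is an analytic $L^\infty$-valued function of $\mu$, then $\langle J_{L_\mu},\eta\rangle$ is analytic. If $L_k\to L$ in $L^1$, $\sup_k\|L_k\|_\infty<\infty$, and $\eta_k\to\eta$ in $C^\infty(\mathbb T)$, then $\langle J_{L_k},\eta_k\rangle\to\langle J_L,\eta\rangle$.

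Let $\Omega$ be an open arc, and put $L'=L1_\Omega$, $L''=L-L'$. Then $Z_{L''}$ extends analytically and without zeros across $\Omega$, and $Z_L=Z_{L'}Z_{L''}$. Integrating $Z_L(r\zeta)\eta(\zeta)$ and letting $r\to1$ from either side, we get
\begin{equation}\label{E:local}
\langle J_L,\eta\rangle=\langle J_{L'},\eta Z_{L''}\rangle,\qquad \eta\in C_c^\infty(\Omega).
\end{equation}

\begin{lemma}\label{L:wh}
Suppose that $L\in L^\infty$ and that the values of $\im L$ lie in an interval of length less than $\pi$. Then $Z_L^+$, $\overline{Z_L^-}$ and their reciprocals belong to $H^2$, the operator $T_{e^L}$ is invertible, $T_{e^L}^{-1}\mathbf 1=Z_L^+$, and
\begin{equation}\label{E:inv}
(T_{e^L}^{-1}b,\mathbf 1)=Z_L^+(0)\int_{\mathbb T}\frac{b}{Z_L^-}\,\dd m,\qquad b\in H^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $L=u+iv$, and let $\widetilde v$ be the harmonic conjugate of $v$. The functions $Z_L^+$ and $\overline{Z_L^-}$ are outer, and
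\begin{equation}\label{E:mod}
|Z_L^+|^2=\exp(-u+\widetilde v-\widehat u(0)),\qquad |Z_L^-|=e^u|Z_L^+| .
\end{equation}
By Zygmund's theorem \cite[Ch.~III.2]{garn}, $e^{\pm\widetilde v}\in L^1$. This gives the first assertion. A unimodular constant multiple of $e^L$ has real part bounded below by a positive number, so $T_{e^L}$ is invertible. By \eqref{E:wh}, $T_{e^L}Z_L^+=P_+Z_L^-=\mathbf 1$. Finally, let $f=T_{e^L}^{-1}b$. Then $e^Lf=b+r$ with $r\in H^2_-$. Therefore,
$$\int b/Z_L^-\,\dd m=\int f/Z_L^+\,\dd m-\int r/Z_L^-\,\dd m=f(0)/Z_L^+(0). \qedhere$$
\end{proof}

\begin{lemma}\label{L:herg}
Suppose that $\Omega$ is an open arc, $A\subset\Omega$ is measurable, and the distribution $J_{2\pi i1_A}$ vanishes on $\Omega$. Then, up to a null set, $A$ is empty or is a final subarc of $\Omega$ (possibly $\Omega$ itself).
\end{lemma}

\begin{proof}
We may assume that $0<m(A)<m(\Omega)$. We have $Z_{2\pi i1_A}=e^{-\pi im(A)}R$, where
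$$R(z)=\exp\Bigl(-\pi i\int_A\frac{\zeta+z}{\zeta-z}\,\dd m(\zeta)\Bigr).$$
The function $iR$ has positive real part in $\mathbb D$, and $R(1/\overline z)=\overline{R(z)}$. By the Herglotz theorem, there exist $\alpha\in\mathbb R$ and a positive measure $\sigma\neq0$ such that
$$iR(z)=i\alpha+\int_{\mathbb T}\frac{\zeta+z}{\zeta-z}\,\dd\sigma(\zeta),\qquad|z|\neq1 .$$
The difference of the inner and outer boundary distributions of this function is $2\sigma$. Hence $\sigma(\Omega)=0$. So $R$ is analytic across $\Omega$, and
$$R(e^{i\vartheta})=\alpha+\int\cot\frac{\vartheta-s}2\,\dd\sigma(e^{is})$$
is strictly decreasing on $\Omega$. By its definition, $R$ is negative a.e. on $A$ and positive a.e. on $\Omega\setminus A$.
\end{proof}

\subsection{Functional calculus on a convex domain}

Let $G$ be a bounded convex domain with $0\in G$, and let $\Gamma=\partial G$. ``Almost everywhere on $\Gamma$'' refers to the arc length $|\dd s|$. The length of the part of $\Gamma$ in a disc of radius $r$ is at most $2\pi r$.

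The Minkowski functional $q$ of $G$ is Lipschitz, and $q=1$ on $\Gamma$. Hence, for $t\in\Gamma$ and $1/2\leq\rho<1$,
\begin{equation}\label{E:cone}
\begin{aligned}
|s-\rho t|&\asymp|s-t|+1-\rho, && s\in\Gamma,\\
|s-t/\rho|&\asymp|s-t|+1-\rho, && s\in\clos G,
\end{aligned}
\end{equation}
with constants depending only on $G$. In particular, $\rho t\to t$ nontangentially. So every $c\in H^\infty(G)$ has limits $c(t)=\lim_{\rho\to1}c(\rho t)$ a.e. on $\Gamma$ \cite[Ch.~10]{dur}. Furthermore, there exists $\delta>0$ such that
\begin{equation}\label{E:arg}
|\im\Log(1-\mu/s)|\leq\pi-\delta,\qquad\mu\in G,\ s\in\Gamma .
\end{equation}
Indeed, put $w=\mu/s-1$. If $\re w\geq0$, then $1+\re w\leq q(\mu)+q(-is\im w)<1+C|\im w|$.

Suppose that the numerical range of $T\in\mathcal L(\mathcal H)$ lies in $\clos G$. By the theorem of Crouzeix and Palencia \cite{cp},
\begin{equation}\label{E:cp}
\|a(T)\|\leq(1+\sqrt2)\max_\Gamma|a|
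\end{equation}
for every $a$ analytic in a neighborhood of $\clos G$. (The earlier estimate of \cite{dede}, with a constant depending on $G$, would suffice.) Fix a sequence $r_n\uparrow1$ and a free ultrafilter on $\mathbb N$. For $c\in H^\infty(G)$, let $c(T)$ be the weak operator limit of $c(r_nT)$ along this ultrafilter. The mapping $c\mapsto c(T)$ is linear and bounded, it extends the Riesz calculus, and
\begin{equation}\label{E:mult}
(ac)(T)=a(T)c(T)\quad\text{if $a$ is analytic near }\clos G.
\end{equation}
Put $(D_\mu c)(s)=(c(s)-c(\mu))/(s-\mu)$.

\begin{lemma}\label{L:small}
Suppose that $c_j\in H^\infty(G)$, $b_j,y\in\mathcal H$, and $\sum_j\|c_j\|_\infty\|b_j\|<\infty$. Put $\Phi(\mu)=\sum_j(D_\mu c_j)(T)b_j$ for $\mu\in G$. Then
$$\lim_{\rho\to1}(1-\rho)\bigl((T-t/\rho)^{-1}\Phi(\rho t),y\bigr)=0\quad\text{for a.e. }t\in\Gamma .$$
\end{lemma}

\begin{proof}
By \eqref{E:cp} and the Hahn--Banach theorem, there exist measures $\nu_j$ on $\Gamma$ such that $\|\nu_j\|\leq3\|b_j\|\|y\|$ and $(a(T)b_j,y)=\int a\,\dd\nu_j$ for all $a$ analytic near $\clos G$. Write $|\nu_j|=w_j|\dd s|+\nu_j'$ with $\nu_j'$ singular. The measure $\nu'=2\sum_j\|c_j\|_\infty\nu_j'$ is finite and singular.

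Set $\mu=\rho t$, $\lambda=t/\rho$, and $e_j(s)=(D_\mu c_j)(s)/(s-\lambda)$. By \eqref{E:mult}, $((T-\lambda)^{-1}(D_\mu c_j)(T)b_j,y)$ is a limit point of the integrals $\int e_j(r_ns)\,\dd\nu_j(s)$. Therefore, by \eqref{E:cone} and dominated convergence, the modulus of the expression in the lemma is at most a constant times
\begin{equation}\label{E:pois}
\int_\Gamma p_\rho(s)\sum_j|c_j(s)-c_j(\rho t)|\,w_j(s)\,|\dd s|+\int_\Gamma p_\rho\,\dd\nu',
\end{equation}
where $p_\rho(s)=(1-\rho)(|s-t|+1-\rho)^{-2}$. The functions $\mathbf u=\{c_jw_j\}_j$ and $\mathbf w=\{\|c_j\|_\infty w_j\}_j$ belong to $L^1(\Gamma,\ell^1)$. The sum in \eqref{E:pois} does not exceed
$$\|\mathbf u(s)-\mathbf u(t)\|_{\ell^1}+\|\mathbf w(s)-\mathbf w(t)\|_{\ell^1}+\sum_j|c_j(t)-c_j(\rho t)|\,w_j(t).$$
Almost every $t$ has the following properties: it is a Lebesgue point of $\mathbf u$ and of $\mathbf w$, the derivative of $\nu'$ at $t$ is zero, and $c_j(\rho t)\to c_j(t)$ for all $j$. For such $t$ the last sum tends to $0$ by dominated convergence. The integrals $\int p_\rho|\dd s|$ are bounded, and $\int p_\rho\,\dd\nu\to0$ for every finite positive measure $\nu$ with $\nu(\{|s-t|<r\})=o(r)$. Hence \eqref{E:pois} tends to $0$.
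\end{proof}

\section{Toeplitz operators with symbols taking values in a convex set}

In this section $G$ and $\Gamma$ are as in Sec.~2.2, $\varphi\in L^\infty$ takes values in $\clos G$, and $T=T_\varphi$ acts on $\mathcal H=H^2$. The calculus of Sec.~2.2 applies to $T$. We fix a closed arc $\gamma\subset\Gamma$ and an open arc $\Omega\subset\mathbb T$ such that $\varphi\in\gamma$ a.e. on $\Omega$. Put
$$K=\conv\gamma,\qquad\Pi=\mathbb C\setminus\{rs:\ r\geq1,\ s\in\gamma\}.$$
The set $\Pi$ is an unbounded star-shaped domain containing $(\clos G)\setminus\gamma$.

Let $\psi$ be equal to $\varphi$ on $\Omega$ and to a fixed point of $\gamma$ on $\mathbb T\setminus\Omega$. Choose a continuous branch $\log$ of the logarithm on $\gamma$. For $\mu\in\Pi$ put
$$L_\mu=\log\psi+\Log(1-\mu/\psi),\qquad g(\mu)=\Bigl(\int_{\mathbb T}(1-\mu/\psi)^{-1/2}\,\dd m\Bigr)^{-2},$$
where the principal value of the root is taken. Then $e^{L_\mu}=\psi-\mu$, the function $\mu\mapsto L_\mu\in L^\infty$ is analytic, and $\im L_\mu$ is uniformly bounded. The integrand in the definition of $g$ has positive real part, so $g$ is analytic in $\Pi$. By \eqref{E:arg},
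\begin{equation}\label{E:g}
|g(\mu)|\asymp\Bigl(\int_{\mathbb T}|\psi-\mu|^{-1/2}\,\dd m\Bigr)^{-2},\qquad\mu\in G .
\end{equation}
The functions $c_n^\pm(\mu)=g(\mu)a_n^\pm(L_\mu)$ are analytic in $\Pi$. By \eqref{E:g} and Lemma~\ref{L:coef}, they are bounded by $C(1+|n|)^N$ on $G$. A bound of the same form holds on every compact subset of $\Pi$.

For $\eta\in C_c^\infty(\Omega)$ put
$$b_n^-=P_+(\eta\chi^n),\ \ n\leq0,\qquad b_n^+=-P_+\bigl(\varphi P_-(\eta\chi^n)\bigr),\ \ n\geq0 .$$
Since $\eta$ is smooth, $\|b_n^\pm\|$ decreases faster than any power of $1/|n|$. Arrange the pairs $(c_n^\pm,b_n^\pm)$ in one sequence $(c_j,b_j)$, and set
$$x_\eta=\sum_jc_j(T)b_j,\qquad\Phi(\mu)=\sum_j(D_\mu c_j)(T)b_j,\quad\mu\in\Pi .$$
If $E\subset\Pi$ is a closed disc and $\mu$ lies in the concentric disc of half the radius, then $\|D_\mu c_j\|_{H^\infty(G)}\leq C_E\sup_{G\cup E}|c_j|$. Thus both series converge, and $\Phi$ is analytic in $\Pi$.

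If $\mu\in\Pi\setminus K$, then $\gamma$ lies in an open half-plane whose boundary passes through $\mu$. So Lemma~\ref{L:wh} applies to $L_\mu$, and $Z_{L_\mu}^+=(T_\psi-\mu)^{-1}\mathbf 1$. Consequently,
$$F(\mu)=P_+(\eta Z_{L_\mu}^+)$$
is an analytic $H^2$-valued function on $\Pi\setminus K$.

\begin{lemma}\label{L:x}
For every $\eta\in C_c^\infty(\Omega)$ we have $x_\eta\in\mathcal H_T(K)$. If $x_\eta=0$, then $\Phi=-gF$ on $\Pi\setminus K$.
\end{lemma}

\begin{proof}
Let $\mu\in\Pi\setminus K$. Since $\eta\varphi=\eta\psi$, \eqref{E:wh} gives $(\varphi-\mu)\eta Z_{L_\mu}^+=\eta Z_{L_\mu}^-$. Therefore,
$$(T-\mu)F(\mu)=P_+(\eta Z_{L_\mu}^-)-P_+\bigl(\varphi P_-(\eta Z_{L_\mu}^+)\bigr).$$
Expanding $Z_{L_\mu}^\pm$ in Fourier series, we obtain $(T-\mu)g(\mu)F(\mu)=\sum_jc_j(\mu)b_j$. On the other hand, by \eqref{E:mult},
$$(T-\mu)\Phi(\mu)=x_\eta-\sum_jc_j(\mu)b_j .$$
Thus $\xi=\Phi+gF$ satisfies $(T-\mu)\xi(\mu)=x_\eta$ on $\Pi\setminus K$. For $\mu\notin\clos G$ put $\xi(\mu)=(T-\mu)^{-1}x_\eta$. The two definitions agree on the intersection of their domains, and the union of these domains is $\mathbb C\setminus K$. So $x_\eta\in\mathcal H_T(K)$. If $x_\eta=0$, then $\xi=0$ near infinity, and hence on the connected set $\mathbb C\setminus K$.
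\end{proof}

For $\lambda\notin\clos G$ put
$$\Lambda_\lambda=\log(-\lambda)+\Log(1-\varphi/\lambda),$$
with any value of $\log(-\lambda)$. Then $e^{\Lambda_\lambda}=\varphi-\lambda$, and Lemma~\ref{L:wh} applies to $\Lambda_\lambda$.

\begin{lemma}\label{L:id}
Suppose that $x_\eta=0$. Then for all $\lambda\notin\clos G$ and $\mu\in\Pi$
\begin{equation}\label{E:id}
(\lambda-\mu)\bigl((T-\lambda)^{-1}\Phi(\mu),\mathbf 1\bigr)=g(\mu)\,Z_{\Lambda_\lambda}^+(0)\,\langle J_{L_\mu-\Lambda_\lambda},\eta\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Both sides are analytic in $\mu\in\Pi$, so we may assume that $\mu\in\Pi\setminus K$. Write $Z^\pm=Z_{L_\mu}^\pm$ and $W^\pm=Z_{\Lambda_\lambda}^\pm$. The function $P_-(\eta Z^+)/W^-$ has mean zero. Hence \eqref{E:inv} gives
$$\bigl((T-\lambda)^{-1}F(\mu),\mathbf 1\bigr)=W^+(0)\int_{\mathbb T}\eta\,\frac{Z^+}{W^-}\,\dd m .$$
On $\Omega$ we have $\lambda-\mu=(\psi-\mu)-(\varphi-\lambda)$. So, by \eqref{E:wh},
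$$(\lambda-\mu)\frac{Z^+}{W^-}=\frac{Z^-}{W^-}-\frac{Z^+}{W^+}\quad\text{a.e. on }\Omega .$$
The functions $Z^\pm/W^\pm=Z_{L_\mu-\Lambda_\lambda}^\pm$ belong to $H^1$ and $\overline{H^1}$, respectively. Thus their boundary distributions are given by their a.e. boundary values. It remains to use the equality $\Phi(\mu)=-g(\mu)F(\mu)$.
\end{proof}

\begin{theorem}\label{T:loc}
Suppose that $G$ is a bounded convex domain, $\varphi\in L^\infty$ takes values in $\clos G$, and $\varphi$ maps an open arc $\Omega\subset\mathbb T$ (a.e.) into a closed arc $\gamma\subset\partial G$. If $\varphi$ is not nondecreasing on $\Omega$, then $\mathcal H_{T_\varphi}(\conv\gamma)\neq\{0\}$.
\end{theorem}

\begin{proof}
Adding a constant to $\varphi$, we may assume that $0\in G$. Suppose that $\mathcal H_T(K)=\{0\}$. Then $x_\eta=0$ for every $\eta\in C_c^\infty(\Omega)$, by Lemma~\ref{L:x}. We will pass to the limit in \eqref{E:id} with
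$$\mu=\rho t,\qquad\lambda=t/\rho,\qquad\log(-\lambda)=\log t-\log\rho-\pi i,\qquad t\in\gamma,\ \ \rho\uparrow1 .$$

By Fubini's theorem, for a.e. $t\in\gamma$
\begin{equation}\label{E:good}
\int_{\mathbb T}\bigl(|\varphi-t|^{-1/2}+|\psi-t|^{-1/2}\bigr)\dd m<\infty .
\end{equation}
Fix such a $t$. By \eqref{E:cone} and dominated convergence, $L_\mu$ and $\Lambda_\lambda$ converge in $L^1$ to
$$\log\psi+\Log(1-t/\psi)\quad\text{and}\quad\log t-\pi i+\Log(1-\varphi/t),$$
respectively. In particular, $Z_{\Lambda_\lambda}^+(0)$ has a nonzero limit. By \eqref{E:cone}, \eqref{E:g} and \eqref{E:good}, $|g(\mu)|$ stays away from zero.

Put $\Delta_\rho=L_\mu-\Lambda_\lambda$, and let $\Delta$ be its limit. We compute $\Delta$ on $\Omega$. There $w=\varphi/t\notin[0,\infty)$ a.e., because $\varphi$ and $t$ are distinct points of $\Gamma$. For $w\notin[0,\infty)$,
$$\log w+\Log(1-1/w)-\Log(1-w)=\pm\pi i,$$
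where the sign is $+$ for the branch with $\im\log w\in(0,2\pi)$, and $-$ for the branch with $\im\log w\in(-2\pi,0)$. Indeed, the exponential of the left side is $-1$, and the equality holds at $w=-1$. Taking $\log w=\log\varphi-\log t$, we obtain
$$\Delta1_\Omega=2\pi i1_{A_t},\quad\text{where }A_t=\{\zeta\in\Omega:\ \varphi(\zeta)\text{ comes after }t\text{ on }\gamma\}.$$

The functions $\Delta_\rho1_\Omega$ are uniformly bounded. For the imaginary parts this is clear, and for the real parts it follows from \eqref{E:cone}. Put $B_\rho=Z_{\Delta_\rho1_{\mathbb T\setminus\Omega}}$ and $B=Z_{\Delta1_{\mathbb T\setminus\Omega}}$. Then $B_\rho\to B$ locally uniformly on $\mathbb C\setminus(\mathbb T\setminus\Omega)$, and so $\eta B_\rho\to\eta B$ in $C^\infty(\mathbb T)$. By \eqref{E:local},
$$\langle J_{\Delta_\rho},\eta\rangle=\langle J_{\Delta_\rho1_\Omega},\eta B_\rho\rangle\to\langle J_{2\pi i1_{A_t}},\eta B\rangle .$$

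For each $\eta$, the left side of \eqref{E:id} tends to $0$ for a.e. $t$, by Lemma~\ref{L:small}. Let $\eta$ run through a countable dense subset of $C_c^\infty(\Omega)$. We conclude that, for a.e. $t\in\gamma$, the equality $\langle J_{2\pi i1_{A_t}},\eta B\rangle=0$ holds for all $\eta\in C_c^\infty(\Omega)$. Since $B$ is smooth and has no zeros on $\Omega$, the distribution $J_{2\pi i1_{A_t}}$ vanishes on $\Omega$. By Lemma~\ref{L:herg}, $A_t$ is empty or is a final subarc of $\Omega$, up to a null set.

Choose a countable dense set of such points $t$, and remove from $\Omega$ the union of the corresponding null sets. On what remains, $\varphi$ preserves the order. This contradicts the assumption.
\end{proof}

The assumption on the direction cannot be dropped: for the unilateral shift $T=T_\chi$ we have $\mathcal H_T(K)=\{0\}$ unless $K\supset\mathbb D$.

\begin{theorem}\label{T:bdd}
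Suppose that $G$ is a bounded convex domain, $\varphi\in L^\infty$ takes values in $\clos G$, and $\gamma_1,\gamma_2\subset\partial G$ are closed arcs with disjoint convex hulls. Suppose that $\varphi$ maps open arcs $\Omega_1,\Omega_2\subset\mathbb T$ (a.e.) into $\gamma_1,\gamma_2$, respectively, that $\varphi$ is not nondecreasing on $\Omega_1$, and that $\varphi$ is not nonincreasing on $\Omega_2$. Then $\clos\mathcal H_{T_\varphi}(\conv\gamma_1)$ is a nontrivial hyperinvariant subspace of $T_\varphi$.
\end{theorem}

\begin{proof}
Complex conjugation reverses the order on a convex curve. Apply Theorem~\ref{T:loc} to $\varphi$ on $\Omega_1$ and to $\overline\varphi$ on $\Omega_2$, and use Lemma~\ref{L:loc}.
\end{proof}

\begin{corollary}\label{C:bdd}
Suppose that $\varphi\in L^\infty$, $\|\varphi\|_\infty=1$, and $\varphi=e^{i\vartheta}$ on some open arc, where $\vartheta$ is real, continuous and not monotone on this arc. Then $T_\varphi$ has a nontrivial hyperinvariant subspace.
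\end{corollary}

\begin{proof}
There is a subarc along which $\vartheta$ has negative increment, and another along which it has positive increment. Choose numbers $t_1$ and $t_2$ strictly between the end values of $\vartheta$ on the first and on the second subarc, respectively, with $e^{it_1}\neq e^{it_2}$. Let $\varepsilon>0$ be small. The first subarc contains an arc $\Omega_1$ on which $|\vartheta-t_1|<\varepsilon$ and $\vartheta$ goes from $t_1+\varepsilon$ to $t_1-\varepsilon$. The second contains an arc $\Omega_2$ on which $|\vartheta-t_2|<\varepsilon$ and $\vartheta$ goes from $t_2-\varepsilon$ to $t_2+\varepsilon$. Apply Theorem~\ref{T:bdd} with $G=\mathbb D$.
\end{proof}

\section{Toeplitz operators with continuous symbols}

The next lemma allows us to change a continuous symbol where its values are far from a given disc. Some care is needed, because the Wiener--Hopf factors of a continuous function may be unbounded.

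\begin{lemma}\label{L:transfer}
Suppose that $\varphi,\varphi_0,\varphi_1\in C(\mathbb T)$, $U\subset\mathbb T$ is open, and $V$ is an open disc such that
\begin{enumerate}[\upshape (i)]
\item $\varphi=\varphi_0$ on $U$, and neither $\varphi$ nor $\varphi_0$ takes values in $V$ on $\mathbb T\setminus U$;
\item $\varphi_1=\varphi$ outside a compact subset of $U$, and $\varphi_1(\mathbb T)\cap V=\emptyset$;
\item for some $\mu_0\in V\setminus(\varphi(\mathbb T)\cup\varphi_0(\mathbb T))$, the winding numbers of $\varphi$, $\varphi_0$ and $\varphi_1$ about $\mu_0$ are zero.
\end{enumerate}
If $K\subset V$ is a compact convex set and $\mathcal H_{T_{\varphi_0}}(K)\neq\{0\}$, then $\mathcal H_{T_\varphi}(K)\neq\{0\}$.
\end{lemma}

\begin{proof}
For $\mu\in V$ put $Q_\mu=1$ on $U$ and $Q_\mu=(\varphi-\mu)/(\varphi_0-\mu)$ on $\mathbb T\setminus U$. Then $\varphi-\mu=(\varphi_0-\mu)Q_\mu$, and $\mu\mapsto Q_\mu$ is an analytic function whose values are invertible elements of $C(\mathbb T)$. By (iii), $Q_\mu=e^{\ell_\mu}$ with an analytic function $\mu\mapsto\ell_\mu\in C(\mathbb T)$. On $U$ the function $\ell_\mu$ is locally constant and does not depend on $\mu$.

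Put $Y_\mu^\pm=Z_{\ell_\mu}^\pm$. A continuous function is the sum of a trigonometric polynomial and a function of arbitrarily small norm. So \eqref{E:mod} and Zygmund's theorem show that $Y_\mu^+$, $1/Y_\mu^+$ and $Y_\mu^-$ are locally bounded, and hence analytic, $L^p$-valued functions of $\mu\in V$ for every $p<\infty$. Take $\eta\in C^\infty(\mathbb T)$ with support in $U$ such that $\tau=1-\eta$ satisfies $\tau\varphi_1=\tau\varphi$. Since $\ell_\mu$ is locally constant on $U$, the function $\mu\mapsto\eta Y_\mu^+$ is analytic with values in $L^\infty$.

Let $0\neq x_0\in\mathcal H_{T_{\varphi_0}}(K)$, and let $\xi_0$ be analytic on $\mathbb C\setminus K$ with $(T_{\varphi_0}-\mu)\xi_0(\mu)=x_0$. Then $(\varphi_0-\mu)\xi_0(\mu)\in x_0+H^2_-$. For $\mu\in V\setminus K$ put $\xi(\mu)=Y_\mu^+\xi_0(\mu)\in H^{3/2}$. By \eqref{E:wh},
\begin{equation}\label{E:tr}
(\varphi-\mu)\xi(\mu)=a(\mu)+r(\mu),\qquad a(\mu)=P_+(Y_\mu^-x_0),\quad r(\mu)\in H^{3/2}_- .
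\end{equation}
The $H^{3/2}$-valued function $a$ is analytic on the whole disc $V$.

We claim that $\xi$ is the sum of an $H^2$-valued function analytic on $V\setminus K$ and an $H^{3/2}$-valued function analytic on $V$. Write $\xi=P_+(\eta\xi)+P_+(\tau\xi)$. The first summand is $H^2$-valued and analytic on $V\setminus K$. For the second, \eqref{E:tr} gives
$$(T_{\varphi_1}-\mu)P_+(\tau\xi)=P_+(\tau a)+P_+(\tau r)-P_+\bigl(\varphi_1P_-(\tau\xi)\bigr).$$
Since $\tau$ is smooth, the last two terms are $H^2$-valued and analytic on $V\setminus K$. By (ii) and (iii), $T_{\varphi_1}-\mu$ is invertible on both $H^{3/2}$ and $H^2$ for every $\mu\in V$. Applying its inverse, we obtain the claim.

By the Cauchy formula, $\xi=\xi_1+\xi_2$ in a unique way, where $\xi_1$ is analytic on $V$, and $\xi_2$ is analytic on $\mathbb C\setminus K$ and vanishes at infinity. By the claim, $\xi_2$ is an analytic $H^2$-valued function. On $V\setminus K$ we have
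$$(T_\varphi-\mu)\xi_2(\mu)=a(\mu)-(T_\varphi-\mu)\xi_1(\mu).$$
So the left side extends to a bounded entire $H^{3/2}$-valued function. It is therefore a constant $x$, and $x\in\mathcal H_{T_\varphi}(K)$.

If $x=0$, then $\xi_2=0$ near infinity, and hence on $\mathbb C\setminus K$. Then $\xi_0=\xi_1/Y_\mu^+$ extends analytically to $V$ as an $H^1$-valued function. Thus $\xi_0$ is entire and vanishes at infinity, which gives $x_0=0$, a contradiction.
\end{proof}

\begin{theorem}\label{T:cont}
Suppose that $\varphi\in C(\mathbb T)$ is nonconstant, $O\subset\mathbb C$ is open, and the set $\varphi(\mathbb T)\cap O$ is nonempty and lies on a $C^2$ arc or on a convex curve. Then $T_\varphi$ has a nontrivial hyperinvariant subspace.
\end{theorem}

\begin{proof}
Put $\Sigma=\varphi(\mathbb T)$. If $\varphi$ has a nonzero winding number about some $\lambda\notin\Sigma$, then the kernel or the range of $T_\varphi-\lambda$ is a nontrivial hyperinvariant subspace. So we assume that all winding numbers of $\varphi$ are zero.

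The function $\varphi$ is not constant on any component of $\varphi^{-1}(O)$. Hence $\Sigma\cap O$ contains a nondegenerate subarc of the given curve. A $C^2$ arc contains a subarc on which the curvature either vanishes identically or has no zeros, and a short piece of such a subarc lies on a convex curve. Thus, in both cases there exist a bounded convex domain $G$ with boundary $\Gamma$, a point $\lambda_0\in\Gamma$, and an open disc $O_1$ centered at $\lambda_0$ such that
$$\Sigma\cap O_1=\Gamma\cap O_1 .$$
Adding a constant to $\varphi$, we may assume that $0\in G$.

Let $O_2$ be the disc concentric with $O_1$ and of half the radius, and let $U=\varphi^{-1}(O_2)$. Take continuous functions $\beta_0,\beta_1\colon\mathbb C\to[0,1]$ such that $\beta_0=1$ on $O_2$, $\beta_0=0$ off $O_1$, $\beta_1$ has compact support in $O_2$, and $\beta_1(\lambda_0)=1$. Put
$$\varphi_0=(\beta_0\circ\varphi)\,\varphi,\qquad\varphi_1=\bigl(1-\tfrac12\beta_1\circ\varphi\bigr)\varphi .$$
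Then $\varphi_0$ takes values in $\clos G$. Each ray from $0$ meets $\Gamma$ only once, so $\varphi$ and $\varphi_0$ omit the value $\lambda_0$ on $\mathbb T\setminus U$. Also, $\varphi_1$ omits $\lambda_0$ on $\mathbb T$. By compactness, conditions (i) and (ii) of Lemma~\ref{L:transfer} hold for a small disc $V\subset O_2$ centered at $\lambda_0$. Let $\mu_0\in V\setminus\clos G$. Then $\mu_0\notin\Sigma$, the function $\varphi_0$ does not wind around $\mu_0$, and the linear homotopy from $\varphi$ to $\varphi_1$ avoids $\mu_0$. So (iii) holds too.

Let $\gamma\subset\Gamma\cap V$ be a closed arc, let $\gamma^\circ$ be this arc without its endpoints, and let $t\in\gamma^\circ$. The set $\varphi^{-1}(\gamma^\circ)$ is open. Let $\Omega_1,\dots,\Omega_n$ be those of its components which meet the compact set $\varphi^{-1}(t)$; here $n\geq1$. Suppose that $\varphi$ is nondecreasing on each of them. Then on each $\Omega_j$ it runs through $\gamma$ from the initial point to the final one. For $\rho<1$ close to $1$, the segment $[\rho t,t/\rho]$ meets $\Sigma$ only at $t$. So $\varphi$ crosses this segment exactly $n$ times, always in the same direction. The winding numbers of $\varphi$ about $\rho t$ and $t/\rho$ then differ by $n$, which is impossible.

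Thus $\varphi$ is not nondecreasing on some $\Omega_j$. Since $\Omega_j\subset U$, the same is true of $\varphi_0$. By Theorem~\ref{T:loc}, $\mathcal H_{T_{\varphi_0}}(\conv\gamma)\neq\{0\}$. By Lemma~\ref{L:transfer}, $\mathcal H_{T_\varphi}(\conv\gamma)\neq\{0\}$. The same argument applied to $\overline\varphi$ gives $\mathcal H_{T_\varphi^\ast}(\conv\overline\gamma)\neq\{0\}$. These conclusions hold for every closed arc $\gamma\subset\Gamma\cap V$. It remains to take two such arcs with disjoint convex hulls and to apply Lemma~\ref{L:loc}.
\end{proof}

\begin{corollary}\label{C:cont}
Suppose that $\varphi\in C(\mathbb T)$ is nonconstant and that $\varphi(\mathbb T)$ is covered by countably many $C^2$ arcs and convex curves. Then $T_\varphi$ has a nontrivial hyperinvariant subspace. In particular, this holds for every nonconstant continuous unimodular function $\varphi$.
\end{corollary}

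\begin{proof}
By the Baire category theorem, one of the covering curves contains a nonempty relatively open subset of $\varphi(\mathbb T)$.
\end{proof}

\section{Example of a Toeplitz contraction of class $C_{00}$}

Let $C_{\mathbb R}$ be the Banach space of real continuous functions on $\mathbb T$. For a real $\vartheta\in L^\infty$ put $T(\vartheta)=T_{e^{i\vartheta}}$. If $\vartheta\in C_{\mathbb R}$, then $T(\vartheta)$ is a contraction, and its spectrum is the range of $e^{i\vartheta}$. When the oscillation of $\vartheta$ is positive and less than $2\pi$, this range is an arc.

\begin{proposition}\label{P:ex}
Let $M\colon(0,1]\to(0,\infty)$ be any function. There exists a dense $G_\delta$ subset of $C_{\mathbb R}$ such that, for every $\vartheta$ in this subset, $T(\vartheta)$ is of class $C_{00}$ and every point of $\sigma(T(\vartheta))$ is a limit of points $\lambda\in\mathbb D$ with
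\begin{equation}\label{E:fast}
\|(T(\vartheta)-\lambda)^{-1}\|>M(1-|\lambda|).
\end{equation}
\end{proposition}

\begin{proof}
Let $\{\zeta_j\}_{j\geq0}$ be dense in $\mathbb T$. For $j\geq0$ and $n\geq1$, let $\mathcal U_{j,n}$ be the set of all $\vartheta\in C_{\mathbb R}$ with the following two properties:
\begin{enumerate}[\upshape (a)]
\item $\|T(\vartheta)^k\chi^j\|+\|T(\vartheta)^{\ast k}\chi^j\|<1/n$ for some $k$;
\item \eqref{E:fast} holds for some $\lambda\in\mathbb D$ with $|\lambda-e^{i\vartheta(\zeta_j)}|<1/n$.
\end{enumerate}
These sets are open, and every function in their intersection has the required properties. It remains to show that each $\mathcal U_{j,n}$ is dense.

Let $\vartheta\in C_{\mathbb R}$ and $0<\varepsilon<1/(4n)$. Choose a real step function $\vartheta'$ with $\|\vartheta'-\vartheta\|_\infty<\varepsilon$ which has a jump at $\zeta_j$. Choose $\vartheta_l\in C_{\mathbb R}$ such that $\|\vartheta_l-\vartheta\|_\infty<\varepsilon$ and $\vartheta_l\to\vartheta'$ a.e. Then $T(\vartheta_l)\to T(\vartheta')$ and $T(\vartheta_l)^\ast\to T(\vartheta')^\ast$ strongly.

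The spectrum of $T(\vartheta')$ lies in the convex hull of finitely many points of $\mathbb T$, so it meets $\mathbb T$ in a finite set. If $T(\vartheta')f=\alpha f$ with $|\alpha|=1$, then $e^{i\vartheta'}f=\alpha f$, and so $f=0$. Thus $T(\vartheta')$ is completely nonunitary. A completely nonunitary contraction whose spectrum meets $\mathbb T$ in a null set is of class $C_{00}$ \cite[Proposition~II.6.7]{sznagy}. Hence $\vartheta_l$ satisfies (a) for large $l$.

Let $\lambda\in\mathbb D$ be the midpoint of the segment joining the one-sided limits of $e^{i\vartheta'}$ at $\zeta_j$. Then $\lambda\in\sigma(T(\vartheta'))$ and $|\lambda-e^{i\vartheta_l(\zeta_j)}|<1/n$. If $\|(T(\vartheta_l)-\lambda)^{-1}\|$ were bounded along a subsequence, then $T(\vartheta')-\lambda$ and its adjoint would be bounded below, which is impossible. Hence $\vartheta_l$ satisfies (b) for large $l$.
\end{proof}

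\begin{remark}
Take $\vartheta$ as in Proposition~\ref{P:ex}, with oscillation less than $2\pi$. Then $T(\vartheta)$ admits no nonzero intertwining with a unitary operator, its spectrum does not contain $\mathbb T$, and its resolvent violates the prescribed bound near every point of the spectrum. Nevertheless, $T(\vartheta)$ has nontrivial hyperinvariant subspaces, by Corollary~\ref{C:cont}.
\end{remark}

\begin{remark}
Convexity enters our proofs through \eqref{E:cp} and Lemma~\ref{L:wh}, which control $T_\varphi$ on one side of the curve. We do not know whether Theorem~\ref{T:cont} holds for all Lipschitz arcs. We also do not know whether $T_\varphi$ has a nontrivial invariant subspace for every measurable unimodular $\varphi$.
\end{remark}

\end{document}
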